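# Stein and q-complete Fatou components of rational maps of projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maegawa proved that the Fatou components of an algebraically stable rational self-map of $\mathbb P^2$ of degree at least two are Stein. We remove the stability assumption and find the optimal statement in every dimension. If a dominant rational self-map of $\mathbb P^k$ of degree at least two has an indeterminacy set of dimension $s\ge0$, then its Fatou components are $(s+1)$-complete with corners. They are Stein when the indeterminacy set is finite. The index $s+1$ is optimal for all $k$ and $s$, and non-Stein components occur for stable maps in every dimension $k\ge3$. We also prove that on $\mathbb P^2$ the strong and weak Fatou sets coincide whenever the degrees of the iterates are unbounded.

## 1. Introduction

Let $k\ge2$, and let $f$ be a dominant rational self-map of $\mathbb P^k$ of degree $d\ge2$. It is induced by a map $F:\mathbb C^{k+1}\to\mathbb C^{k+1}$ whose components are coprime homogeneous polynomials of degree $d$. Write $F^n$ for the $n$-fold composite, without cancelling common factors, and put
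$$Z_n=\{[z]:F^n(z)=0\},\qquad Z=\bigcup_{n\ge1}Z_n .$$
Then $Z_1=I(f)$ is the indeterminacy set, which has dimension at most $k-2$, and $Z$ is the set of points whose orbit reaches $I(f)$. The map is *algebraically stable* (AS) if $\deg f^n=d^n$ for all $n$. This holds exactly when no $Z_n$ contains a hypersurface, and then $Z_n=I(f^n)$.

The *Fatou set* $\mathcal F$ consists of the points that have a neighbourhood, disjoint from $Z$, on which $(f^n)$ is equicontinuous. Its complement is the *Julia set*. This is the definition of Fornæss and Sibony [FS]; see also [IN, §1]. It agrees with the definition in [M2] for AS maps, and it is the one used in the non-AS example at the end of [M2]. (Deleting only the sets $I(f^n)$ would give a non-Stein set already for the standard Cremona involution.)

Ivashkovich [I] introduced the *strong* and *weak Fatou sets* $\mathcal F_s$ and $\mathcal F_w$, recalled in §2. They satisfy $\mathcal F\subset\mathcal F_s\subset\mathcal F_w$.

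### Previous results

- Fatou components of holomorphic endomorphisms of $\mathbb P^k$ are Stein (Fornæss–Sibony [FS], Ueda [U]). The same holds for the AS maps called normal in [FS] and [S].
- For an AS map of $\mathbb P^k$, a Fatou component is Stein if its orbits stay locally uniformly away from $I(f)$ (Maegawa [M1]).
- For an AS map of $\mathbb P^2$, all Fatou components are Stein, $\mathcal F=\mathcal F_s=\mathcal F_w$, and the Julia set is connected (Maegawa [M2]).
- The set $\mathcal F_w$ is locally pseudoconvex. On $\mathbb P^2$, if $\mathcal F_s\neq\mathcal F_w$, then $\mathcal F_w$ contains the complement of a rational curve (Ivashkovich [I], Ivashkovich–Neji [IN]).

To my knowledge these are the best general results so far.

### New results

A smooth function on a $k$-dimensional complex manifold is *$q$-convex* if its Levi form has at least $k-q+1$ positive eigenvalues at every point. The manifold is *$q$-complete with corners* if it has an exhaustion function that is locally the maximum of finitely many $q$-convex functions [DF, P]. For $q=1$ this is equivalent to being Stein, and the condition weakens as $q$ increases.

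For a Fatou component $U$, consider the locally uniform limits of iterates $U\to\mathbb P^k$ whose image lies in $I(f)$. Let $r(U)$ be the largest generic rank of such a limit, with $r(U)=0$ if there is none.

**Theorem A.** *Let $f$ be any dominant rational self-map of $\mathbb P^k$, $k\geq 2$, of degree at least two.*

1. *Every Fatou component $U$ is $(r(U)+1)$-complete with corners, and is Stein if $r(U)=0$. In particular, if $\dim I(f)=s\ge0$, every Fatou component is $(s+1)$-complete with corners.*
2. *If $I(f)$ is finite, which is automatic for $k=2$, every Fatou component is Stein. If in addition $f$ is AS, then $\mathcal F=\mathcal F_s=\mathcal F_w$.*
3. *The Julia set is connected.*

Theorem A contains all the Steinness theorems for Fatou components listed above. The next result shows that its index cannot be improved.

**Theorem B.** *Let $k\ge3$.*

1. *For all $1\le s\le k-2$ and $d\ge2$, there is an AS map of $\mathbb P^k$ of degree $d$, with $\dim I(f)=s$, that has a Fatou component which is not $s$-complete with corners. In particular this component is not Stein.*
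2. *There is an AS map of $\mathbb P^k$ that has a non-Stein Fatou component and whose topological degree exceeds all its other dynamical degrees.*

The last result replaces stability by a weaker hypothesis in the equality $\mathcal F_s=\mathcal F_w$.

**Theorem C.** *Let $f$ be a dominant rational self-map of $\mathbb P^2$ with $\sup_n\deg f^n=\infty$. Then $\mathcal F_s=\mathcal F_w$, and this set is Stein.*

The topological degree $\delta$ satisfies $\delta^n\le(\deg f^n)^2$, so Theorem C excludes only birational maps with bounded degrees. The hypothesis cannot be dropped: the map $(x,y)\mapsto(2x,2y)$ has $\mathcal F_w=\mathbb P^2$ and $\mathcal F_s=\mathbb P^2\setminus\{(0,0)\}$.

As in [M2], we compare $\mathcal F$ with $\mathcal F_w$, and we use the familiar fact that composition with $F$ multiplies vanishing orders by at least $d$. The main new step for Theorem A is to apply this fact to the *limits* of the iterates. It shows that any failure of equicontinuity in $\mathcal F_w\setminus\overline Z$ is caused by a limit map with values in $I(f)$.

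## 2. Preliminaries

Let $g$ be a meromorphic map from a complex manifold $X$ to $\mathbb P^k$. A local *reduced representation* of $g$ is a holomorphic map $\Phi$ to $\mathbb C^{k+1}$ such that $g=[\Phi]$ and $\{\Phi=0\}$ has codimension at least two. It is unique up to a unit, that is, a zero-free holomorphic factor. Its zero set is the indeterminacy set $I(g)$.

Let $\omega$ be the normalized Fubini–Study form. The current $g^*\omega$ is locally $dd^c\log\|\Phi\|$. Its Lelong number at $p$ is $\operatorname{ord}_p\Phi$, the least vanishing order of a component of $\Phi$. The total mass of $(f^n)^*\omega$ is $\deg f^n$. For standard facts about currents we refer to [D].

A sequence $g_j$ converges *strongly* to $g$ if the graphs converge to the graph of $g$ in the local Hausdorff sense in $X\times\mathbb P^k$. It converges *weakly* if it converges strongly off an analytic set of codimension at least two. We use three known results.

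**(R)** [IN, Theorem 2] The sequence $g_j$ converges weakly to $g$ if and only if, near every point, suitable reduced representations of the $g_j$ converge uniformly to a *reduced* representation of $g$.

In particular, weak convergence is locally uniform off $I(g)$. The set $\mathcal F_w$ (respectively $\mathcal F_s$) is the largest open set on which every sequence of iterates has a weakly (respectively strongly) convergent subsequence. By a diagonal argument, this condition is local.

**(W)** [I, Corollary 1.2.1], [IN, Corollary 1] The set $\mathcal F_w$ is locally pseudoconvex.

**(L)** [Fu, T] A locally pseudoconvex open subset of $\mathbb P^k$, other than $\mathbb P^k$, is Stein.

A *limit map* is a weak limit on $\mathcal F_w$ of a sequence $f^{n_j}$ with $n_j\to\infty$.

**Lemma 1.**

(a) *The currents $(f^n)^*\omega$ have uniformly bounded mass on each compact subset of $\mathcal F_w$.*

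(b) *For each $p\in\mathcal F_w$ there is $M(p)<\infty$ such that $\operatorname{ord}_p\Phi\le M(p)$ for every reduced representation $\Phi$ of an iterate or of a limit map.*

(c) *Suppose that $g_j\to g$ weakly on a ball, and that reduced representations $\Psi_j$ of $g_j$ converge locally uniformly to some $\Psi\not\equiv0$. Then $\Psi$ is a reduced representation of $g$.*

*Proof.* If $\Phi_j\to\Phi$ as in (R), then $\log\|\Phi_j\|\to\log\|\Phi\|$ in $L^1_{\rm loc}$, so $g_j^*\omega\to g^*\omega$. Hence every sequence of iterates has a subsequence with bounded mass on a given compact subset of $\mathcal F_w$. This proves (a).

The mass bound on a fixed open ball around $p$ passes to limit maps. The Lelong number at $p$ is at most a constant times this mass, which proves (b).

For (c), take $\Phi_j\to\Phi$ locally as in (R), and write $\Psi_j=u_j\Phi_j$ with $u_j$ a unit. The $u_j$ converge locally uniformly off the analytic set $I(g)$. By the maximum principle they also converge across it. The limit $u$ satisfies $\Psi=u\Phi$, so $u\not\equiv0$. By Hurwitz's theorem, $u$ is a unit. ∎

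## 3. Proof of Theorem A

Put
$$\Omega=\mathcal F_w\setminus\overline Z .$$
By Ascoli's theorem, $\mathcal F\subset\Omega$. Throughout this section, $\sigma$ denotes a local holomorphic section of $\mathbb C^{k+1}\setminus\{0\}\to\mathbb P^k$. Since $F^n$ is homogeneous of degree $d^n$, every holomorphic germ $\Phi$ with values in $\mathbb C^{k+1}$ satisfies
$$\Phi(p)=0\quad\Longrightarrow\quad\operatorname{ord}_p(F^n\circ\Phi)\ge d^n. \tag{1}$$

**Proposition 2.** *The set $\Omega$ is a Stein proper open subset of $\mathbb P^k$. If $f$ is AS, then $\Omega=\mathcal F_w$.*

*Proof.* Let $\mathcal H$ be the family of algebraic hypersurfaces contained in some $Z_n$. We claim that every $p\in Z\cap\mathcal F_w$ lies on a member of $\mathcal H$.

Say $p\in Z_m$, and choose $n$ with $d^n>M(p)$. Write $F^{m+n}=Q\cdot G$, where $Q$ is a homogeneous polynomial and the components of $G$ are coprime. By (1), $F^{m+n}\circ\sigma$ has order at least $d^n$ at $p$. On the other hand, $G\circ\sigma$ is a reduced representation of $f^{m+n}$, so its order at $p$ is at most $M(p)$. Therefore $p\in\{Q=0\}\subset Z_{m+n}$, which proves the claim.

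Since $\mathcal F_w$ is open, the claim gives
$$\Omega=\mathcal F_w\cap\operatorname{int}\bigcap_{H\in\mathcal H}(\mathbb P^k\setminus H).$$
In $\mathbb C^k$, the interior of any intersection of pseudoconvex open sets is pseudoconvex [H, §2.6]. Together with (W), this shows that $\Omega$ is locally pseudoconvex.

If $I(f)\ne\emptyset$, then clearly $\Omega\ne\mathbb P^k$. If $I(f)=\emptyset$, then $\deg f^n=d^n$, so $\mathcal F_w\neq\mathbb P^k$ by Lemma 1(a). In both cases $\Omega$ is Stein by (L).

Finally, if $f$ is AS, then $\mathcal H$ is empty and $\Omega=\mathcal F_w$. ∎

For a component $W$ of $\Omega$, let $\mathcal G(W)$ be the set of restrictions $g$ of limit maps to $W$ such that $g(W\setminus I(g))\subset I(f)$.

**Proposition 3.** *For every component $W$ of $\Omega$,*
$$W\setminus\mathcal F=\bigcup_{g\in\mathcal G(W)}I(g).$$

*Proof.* By Ascoli's theorem, every limit map is holomorphic on $\mathcal F$. This gives the inclusion $\supset$.

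Let $p\in W\setminus\mathcal F$. The iterates are holomorphic on $W$, but are not equicontinuous on any neighbourhood of $p$. Hence there are $x_j\to p$ and $n_j\to\infty$ with $\|Df^{n_j}(x_j)\|\to\infty$. After extraction, $f^{n_j}$ converges weakly. On a ball $B\subset W$ around $p$, choose reduced representations $\Phi_j\to\Phi$ as in (R). Then $\Phi(p)=0$, since otherwise the derivatives of $f^{n_j}$ would be bounded near $p$.

Because $B\cap Z=\emptyset$, each $F^n\circ\sigma$ is zero-free on $B$. Thus $\Phi_j$ is a unit times $F^{n_j}\circ\sigma$. For every $m\geq 0$, it follows that $F^m\circ\Phi_j$ is a unit times $F^{n_j+m}\circ\sigma$. So $F^m\circ\Phi_j$ is a reduced representation of $f^{n_j+m}$, and it converges to $F^m\circ\Phi$ as $j\to\infty$.

Suppose that $F^m\circ\Phi\not\equiv0$. A subsequence of $(f^{n_j+m})_j$ converges weakly to a limit map $g_m$. By Lemma 1(c), $F^m\circ\Phi$ is a *reduced* representation of $g_m$. Now (1) and Lemma 1(b) give
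$$p\in I(g_m)\qquad\text{and}\qquad d^m\le M(p).$$

Consequently there is a largest $m\ge0$ with $F^m\circ\Phi\not\equiv0$. For this $m$ we have $F\circ(F^m\circ\Phi)\equiv0$. So $g_m$ takes its values in $I(f)$ on $B$, and hence on $W$ by the identity theorem. Thus $g_m|_W\in\mathcal G(W)$ and $p\in I(g_m)$. ∎

The next lemma turns this description into an exhaustion function. Its patching by maxima is standard in the theory of $q$-convexity with corners; compare [P].

**Lemma 4.** *Let $W$ be a connected Stein manifold of dimension $k$. Let $\mathcal G$ be a family of meromorphic maps from $W$ to $\mathbb P^k$, each of generic rank at most $r$. If $E=\bigcup_{g\in\mathcal G}I(g)$ is closed, then $W\setminus E$ is $(r+1)$-complete with corners.*

*Proof.* Let $\rho\ge0$ be a smooth strictly plurisubharmonic exhaustion of $W$.

Fix $g\in\mathcal G$. Choose local reduced representations $\Phi_\alpha$ and a subordinate partition of unity $\chi_\alpha$, and set $v_g=\sum\chi_\alpha\log\|\Phi_\alpha\|$. The $\Phi_\alpha$ differ by units, so $v_g-\log\|\Phi_\alpha\|$ extends smoothly across $I(g)$. Hence $v_g\to-\infty$ at $I(g)$, and
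$$dd^cv_g=g^*\omega+\eta$$
for a smooth real $(1,1)$-form $\eta$ on all of $W$.

Choose a smooth convex function $\tau$ that increases so fast that $dd^c(\tau\circ\rho)-\eta>0$. Put $u_g=\tau\circ\rho-v_g$. At each point of $W\setminus I(g)$, the form $g^*\omega$ vanishes on $\ker Dg$, which has dimension at least $k-r$. The Levi form of $u_g$ is positive definite on this kernel. Thus $u_g$ is $(r+1)$-convex on $W\setminus I(g)$ and tends to $+\infty$ at $I(g)$.

Exhaust $W\setminus E$ by compact sets $K_n\subset\operatorname{int}K_{n+1}$. For each $x\in E\cap\{\rho\le n\}$, choose $g\in\mathcal G$ with $x\in I(g)$, and a constant $c$ with $u_g-c<0$ on $K_n$. Then $u_g-c>n$ on an open neighbourhood of $x$. Finitely many of these neighbourhoods cover the compact set $E\cap\{\rho\le n\}$. Let $V_n$ be their union, and let $w_n$ be the maximum of the corresponding functions $u_g-c$. If the compact set is empty, take $V_n=\emptyset$ and $w_n=-\infty$.

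On $W\setminus E$ define
$$\psi=\sup\{\rho,w_1,w_2,\dots\}.$$
On $K_m$ we have $w_n<0\le\rho$ for all $n\ge m$. So $\psi$ is locally a finite maximum of $(r+1)$-convex functions. Moreover, $\{\psi\le n\}$ is contained in $\{\rho\le n\}\setminus V_n$, which is a compact subset of $W\setminus E$. Hence $\psi$ is an exhaustion. ∎

**Proof of Theorem A.** (1) Let $W$ be the component of $\Omega$ containing $U$. It is Stein by Proposition 2. Each $g\in\mathcal G(W)$ restricts on $U$ to a locally uniform limit of iterates with image in $I(f)$. Its generic rank is therefore at most $r(U)$.

The set $W\setminus\mathcal F$ is closed in $W$. By Proposition 3 and Lemma 4, $W\cap\mathcal F$ is $(r(U)+1)$-complete with corners, and so is its component $U$.

If $r(U)=0$, all members of $\mathcal G(W)$ are constant and have no indeterminacy points. Proposition 3 then gives $U=W$, which is Stein. The last assertion follows from $r(U)\le s$.

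(2) If $I(f)$ is finite, the members of $\mathcal G(W)$ are constant for every $W$. Hence $\mathcal F=\Omega$. Both assertions now follow from Proposition 2 and the inclusions $\mathcal F\subset\mathcal F_s\subset\mathcal F_w$.

(3) We first show that the nonempty compact set $K=\mathbb P^k\setminus\Omega$ is connected. Suppose $K=K_1\sqcup K_2$ with both parts compact and nonempty. Then $\mathbb P^k\setminus K_1$ is locally pseudoconvex, hence Stein. Removing the compact set $K_2$ from it leaves the Stein manifold $\Omega$. This contradicts Hartogs' extension theorem.

By Proposition 3, every Julia point outside $K$ lies on an irreducible component $A$ of $I(g)$, for some $W$ and some $g\in\mathcal G(W)$. The whole of $A$ lies in the Julia set. A reduced representation of $g$ takes values in the cone over $I(f)$, which has dimension at most $k-1$. Its fibres therefore have positive dimension at every point, and $\dim A\ge1$.

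Since $W$ is Stein, $A$ is not compact. So $\overline A$ meets $\partial W\subset K$. Every Julia point is thus joined to $K$ by a connected subset of the Julia set. ∎

## 4. Proof of Theorem B

**(1)** Use affine coordinates $z=(z_0,\dots,z_s)$ and $t=(t_1,\dots,t_{k-s-1})$, and let $w$ be the homogenizing coordinate. Write $t^d=(t_1^d,\dots,t_{k-s-1}^d)$, and set
$$f(z,t)=(2z,t^d),\qquad\text{that is,}\qquad f[z:t:w]=[2w^{d-1}z:t^d:w^d].$$
Then $\deg f^n=d^n$, and $I(f)=\{t=0,\ w=0\}\cong\mathbb P^s$. In the affine chart,
$$f^n(z,t)=[\,z:2^{-n}t^{d^n}:2^{-n}\,].$$
Let $\mathbb D$ be the unit disc. The iterates converge locally uniformly to $[z:0:0]\in I(f)$ on the domain
$$U=(\mathbb C^{s+1}\setminus\{0\})\times\mathbb D^{k-s-1}.$$

The boundary points of $U$ at infinity belong to $I(f)$. Every affine boundary point is a limit of points with $z=0$ or with $\max|t_i|>1$. The orbits of such points accumulate only on the projective subspace $\{z=0\}$, which is disjoint from $I(f)$. So equicontinuity fails near every affine boundary point, and $U$ is a Fatou component.

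Suppose that $U$ has an exhaustion $\psi$ that is locally a finite maximum of $s$-convex functions. On an $s$-dimensional complex submanifold, the Levi form of an $s$-convex function has a positive eigenvalue at every point. Such a function has no local maximum there, and therefore neither does $\psi$. Applying this to the $s$-dimensional balls
$$\{z_0=\varepsilon,\ \|(z_1,\dots,z_s)\|\le1,\ t=0\},\qquad 0<\varepsilon\le1,$$
shows that the value of $\psi$ at the centre is at most its maximum on the boundary sphere. These spheres stay in a fixed compact subset of $U$. The centres tend to the origin, which is not in $U$. This is a contradiction.

**(2)** On $\mathbb C^2\times\mathbb C^{k-2}$, let
$$f(z_1,z_2,t)=(2z_1+t_1z_1^2,\ 2z_2+t_1z_2^2,\ t^3).$$
Then $\deg f^n=3^n$, so $f$ is AS. Its topological degree is $4\cdot3^{k-2}$. For $l<k$, its $l$-th dynamical degree is at most $3^l\le3^{k-1}$, which is smaller.

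Write $z_i^{(n)}$ for the $i$-th coordinate of $f^n$, $i=1,2$. On the polydisc $|z_i|<1$, $|t_j|<1/3$, induction gives $|z_i^{(n)}|\le3^n$. Moreover,
$$2^{-n}z_i^{(n)}=z_i\prod_{l=0}^{n-1}\Big(1+\tfrac12t_1^{3^l}z_i^{(l)}\Big),\qquad \big|t_1^{3^l}z_i^{(l)}\big|\le3^{\,l-3^l}.$$
The products converge uniformly to units $a_i$. Hence $f^n$ converges weakly on the polydisc to $[a_1z_1:a_2z_2:0:\dots:0]$.

It follows that $\mathcal F$ meets the polydisc exactly in the complement of $\{z_1=z_2=0\}$, a set of codimension two. The Fatou component containing this complement is not locally pseudoconvex, so it is not Stein. ∎

## 5. Proof of Theorem C

In this section $k=2$. We will show that if $\mathcal F_s\ne\mathcal F_w$, then $f$ is birational and an inverse iterate has an attracting fixed point in $\mathcal F_w$. This forces the degrees to be bounded.

We use two more classical facts.

**(P)** A positive closed $(1,1)$-current on a fixed neighbourhood of a closed ball has a plurisubharmonic potential $u\le0$ on the ball, with $\|u\|_{L^1}$ at most a constant times the mass of the current.

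**(N)** (Stoll; see [NW, Chapter 2].) Let $\Theta$ be a meromorphic map from $\mathbb C^2$ to $\mathbb P^2$, holomorphic at $0$. Its characteristic function is
$$T_\Theta(r)=\operatorname*{mean}_{\|z\|=r}u(z)-u(0),$$
where $u$ is any potential of $\Theta^*\omega$ near the closed ball of radius $r$. If $T_\Theta(r)=O(\log r)$, then $\Theta$ is rational.

For a dominant rational map $g$, let $e_a(g)$ be the intersection multiplicity at $a$ of the pull-backs of two general lines. If $\Phi$ is a reduced representation of $g$, then $e_a(g)$ is the least multiplicity at $a$ of $\ell\circ\Phi$ over all linear maps $\ell:\mathbb C^3\to\mathbb C^2$. Integrals of $g^*(\omega^2)$ are taken off the finite set $I(g)$.

**Lemma 5.** *For every compact $K\subset\mathcal F_w$ and every $a\in\mathcal F_w$,*
$$\sup_n\int_K(f^n)^*(\omega^2)<\infty\qquad\text{and}\qquad\sup_ne_a(f^n)<\infty.$$

The first bound is due to Ivashkovich [I]. We include its short proof.

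*Proof.* It suffices to obtain local bounds along a weakly convergent sequence $f^{n_j}$. Take $\Phi_j\to\Phi$ as in (R), near a small closed ball $\overline B$ such that $\Phi$ has no zero on $\partial B$. Put $u_j=\log\|\Phi_j\|$. Apply Stokes' theorem to $\frac12\log(\|\Phi_j\|^2+\varepsilon)$ and let $\varepsilon\to0$. For large $j$, Fatou's lemma gives
$$\int_B(f^{n_j})^*(\omega^2)\le\int_{\partial B}d^cu_j\wedge dd^cu_j .$$
The right side converges as $j\to\infty$, which gives the first bound.

For the second, work near $a$. Since $\Phi$ is reduced, we can choose $\ell$ such that $\ell\circ\Phi$ has at most an isolated zero at $a$. By Rouché's theorem, for large $j$ the multiplicity of $\ell\circ\Phi_j$ at $a$ is at most that of $\ell\circ\Phi$. ∎

**Proposition 6.** *Let $f$ be birational, and let $h=f^{-N}$ with $N\ge1$. Suppose that $h$ is holomorphic at a point $a\in\mathcal F_w$, that $h(a)=a$, and that both eigenvalues of $Dh(a)$ have modulus less than one. Then $\sup_n\deg f^n<\infty$.*

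*Proof.* Put $\varphi=f^N$.

*Step 1: $Dh(a)$ is invertible.* Suppose it is not. Since $\varphi^n\circ h^n=\mathrm{id}$, the chain rule shows that $a\in I(\varphi^n)$ for all $n\ge1$.

Resolve the indeterminacies of $h$ by blowing up its source away from $a$. This gives a birational morphism $\pi:X\to\mathbb P^2$, which is a composition of point blow-ups [B, II.7 and II.11]. Let $a'\in X$ correspond to $a$, so that the germ of $\pi$ at $a'$ is identified with the germ of $h$ at $a$. This germ is not invertible. Hence $a'$ is strictly infinitely near to $\pi(a')=a$.

Take two general members of the linear system, without fixed components, that defines $\varphi^{n+1}$. Both pass through $a$. Their strict transforms under $\pi$ are general members of the system that defines $\varphi^{n+1}\circ\pi$. Near $a'$, this map is $\varphi^{n+1}\circ h=\varphi^n$. Noether's formula for intersection multiplicities gives
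$$e_a(\varphi^{n+1})\ge1+e_a(\varphi^n).$$
This contradicts Lemma 5.

*Step 2: a Poincaré map.* By the Poincaré–Dulac theorem, there is a biholomorphic germ $\Theta:(\mathbb C^2,0)\to(\mathbb P^2,a)$ with $h\circ\Theta=\Theta\circ L$, where
$$L(z)=(\alpha z_1,\ \beta z_2+cz_1^m),\qquad 0<|\beta|\le|\alpha|<1,\quad m\ge1,$$
and $c=0$ unless $\beta=\alpha^m$. For all $n\in\mathbb Z$,
$$L^n(z)=(\alpha^nz_1,\ \beta^nz_2+nc\beta^{n-1}z_1^m). \tag{2}$$

Let $D$ be the unit ball. After rescaling the two coordinates, we may assume that $L(\overline D)\subset D$, and that $\Theta$ embeds a neighbourhood of $\overline D$ in $\mathcal F_w$. The formula $\Theta=\varphi^n\circ\Theta\circ L^n$ extends $\Theta$ meromorphically to $\bigcup_nL^{-n}(D)=\mathbb C^2$. The extension satisfies
$$\varphi^n\circ\Theta=\Theta\circ L^{-n}. \tag{3}$$
On each $L^{-n}(D)$, it is injective off a proper analytic subset.

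*Step 3: $\Theta$ is rational.* Put $S_n=(L^{-n})^*\Theta^*\omega$. By (3) and Lemma 1(a), these currents have uniformly bounded mass on a neighbourhood of $\overline D$. By (P), they have potentials $u_n\le0$ that are bounded in $L^1(D)$. Each $u_n$ is smooth near $0$, because $\Theta\circ L^{-n}$ is holomorphic there.

Since $L^*S_{n+1}=S_n$, the functions $u_{n+1}\circ L-u_n$ are pluriharmonic on $D$. They are bounded in $L^1(D)$, because $L$ has constant nonzero Jacobian. By the mean value property, $u_{n+1}(0)-u_n(0)$ is bounded. Hence $-u_n(0)=O(n)$.

Fix $R$ with $1<R<1/|\alpha|$. By (2), for large $n$ the map $L^n$ sends the closed ball of radius $R^n$ into $D$. Near that ball, $u_n\circ L^n$ is a nonpositive potential of $\Theta^*\omega$. Therefore
$$T_\Theta(R^n)\le-u_n(0)=O(n).$$
As $T_\Theta$ is increasing, $T_\Theta(r)=O(\log r)$. So $\Theta$ is rational by (N).

By the generic injectivity in Step 2, $\Theta$ is birational. Now (3) gives $\varphi^n=\Theta\circ L^{-n}\circ\Theta^{-1}$, and (2) gives $\deg L^{-n}\le m$. Since degrees are submultiplicative, $\deg\varphi^n$ is bounded, and so is $\deg f^n$. ∎

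**Proof of Theorem C.** Since the degrees are unbounded, Lemma 1(a) gives $\mathcal F_w\neq\mathbb P^2$. So $\mathcal F_w$ is Stein by (W) and (L).

Suppose that $\mathcal F_s\ne\mathcal F_w$. Then some sequence $f^{n_j}$ converges on $\mathcal F_w$ to a map $g$ weakly but not strongly. Let $\Gamma_j$ and $\Gamma$ be the graphs of $f^{n_j}$ and $g$.

The convergence is locally uniform off the discrete set $I(g)$, so every point of $\Gamma$ is a limit of points of the $\Gamma_j$. Since strong convergence fails, after extraction there are points of $\Gamma_j$ converging to some $(p,y)\notin\Gamma$ with $p\in\mathcal F_w$. Necessarily $p\in I(g)$ and $n_j\to\infty$. The set
$$C=\{y':(p,y')\in\Gamma\}$$
is an algebraic curve, and $y\notin C$.

*Step 1: a covering property.* This step follows the idea of Ivashkovich's analysis in [I]. We claim:

$(*)$ For every ball $B$ centred at $p$ and every open $V\Subset\mathbb P^2\setminus C$, the projection $\Gamma_j\cap(B\times V)\to V$ is surjective for large $j$.

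We may enlarge $V$ so that it is connected and contains $y$. We may then shrink $B$ so that $\overline B\subset\mathcal F_w$, $\overline B\cap I(g)=\{p\}$ and $\Gamma\cap(\overline B\times\overline V)=\emptyset$.

The convergence is uniform on $\partial B$, so $\Gamma_j\cap(\partial B\times\overline V)=\emptyset$ for large $j$. The projection is therefore proper. Its fibres are compact analytic subsets of $B$, hence finite. Its source is nonempty for large $j$ and has pure dimension two. Remmert's proper mapping theorem now gives $(*)$.

*Step 2: $f$ is birational.* Fix a ball $B\Subset\mathcal F_w$ centred at $p$. By $(*)$, the change of variables formula and Lemma 5, for every $m$ and all large $j$ we have
$$\int_V(f^m)^*(\omega^2)\le\int_B(f^{m+n_j})^*(\omega^2)\le M,$$
where $M$ does not depend on $m$, $j$ or $V$. Let $V$ exhaust $\mathbb P^2\setminus C$. We obtain $\delta^m\le M$ for all $m$, where $\delta$ is the topological degree. Hence $\delta=1$.

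Put $h_j=f^{-n_j}$. By $(*)$, for large $j$ this map sends generic points of $V$ into $B$. It is therefore holomorphic on $V$, with values in $\overline B$. Since $B$ can be arbitrarily small,
$$h_j\to p\quad\text{locally uniformly on }\mathbb P^2\setminus C. \tag{4}$$

*Step 3: $C$ is irreducible.* Take $B$ with $B\cap I(g)=\{p\}$. If some $x\in B\setminus\{p\}$ had $g(x)\notin C$, then (4) would give $x=h_j(f^{n_j}(x))\to p$, which is absurd. So $g$ maps the connected manifold $B\setminus\{p\}$ into $C$, and hence into one irreducible component of $C$. By definition, $C$ lies in the closure of $g(B\setminus\{p\})$. Thus $C$ is irreducible.

*Step 4: $p\notin C$.* Choose $m_i$ with $d_i=\deg f^{m_i}\to\infty$. After extraction, $d_i^{-1}(f^{m_i})^*\omega$ converges to a positive closed current $S$ of mass one. By Lemma 1(a), $S=0$ on $\mathcal F_w$.

We show that $S$ also vanishes on each open $V\Subset\mathbb P^2\setminus C$. By (4), we can fix $j$ such that $h_j$ maps $V$ holomorphically into a ball $B\Subset\mathcal F_w$. By Lemma 1(a) and (P), the currents $(f^{m_i+n_j})^*\omega$ have potentials $v_i\le0$ that are bounded in $L^1(B)$.

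Composing a reduced representation of $f^{m_i+n_j}$ with $h_j$ gives a representation of $f^{m_i}$, possibly not reduced. Therefore
$$0\le(f^{m_i})^*\omega\le dd^c(v_i\circ h_j)\quad\text{on }V.$$
After extraction, $v_i/d_i\to0$ almost everywhere. Since $h_j$ is generically a local biholomorphism, $(v_i\circ h_j)/d_i\to0$ almost everywhere on $V$. These functions are nonpositive and plurisubharmonic, so they converge to $0$ in $L^1_{\rm loc}(V)$. Hence $S=0$ on $V$.

Thus $S$ is supported on the irreducible curve $C$. By the support theorem [D, Chapter III], it is a positive multiple of the current of integration on $C$. Since $S$ vanishes near $p$, we conclude that $p\notin C$.

*Step 5: conclusion.* By Step 4 and (4), $h_j\to p$ uniformly near a small closed ball in $\mathcal F_w$ centred at $p$. By the Cauchy estimates, for large $j$ the map $h_j$ is a strict contraction of this ball into itself. It therefore has an attracting fixed point in $\mathcal F_w$. By Proposition 6, the degrees of the iterates are bounded, contrary to the hypothesis. ∎
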